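\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Rees Algebras of Truncated Complete Intersections]
{Rees Algebras of Truncated Complete Intersections:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS 2020 {\em Mathematics Subject Classification}. Primary 13A30; Secondary 13D02, 13P10, 16S37.}

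\begin{abstract}
We give a short and elementary proof of the theorem of Lin and Polini on the equations of the Rees algebra of a truncation $I$ of a complete intersection $J$. For a suitable grading, $\R(I)$ is the nonnegative part of $\R(J)$, so its equations can be read off from the Koszul relations of $J$. A single formula covers both cases of the theorem, and it holds in every codimension and for every truncation past the generator degrees. We also determine exactly when $\R(I)$ is a Koszul algebra.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the defining equations of the Rees algebra $\R(I)=R[It]$ and of the special fiber ring $\F(I)=\R(I)/\m\R(I)$, where $I$ is an ideal of $R=k[x_1,\ldots,x_n]$, $k$ is a field, and $\m=(x_1,\ldots,x_n)$. When $I$ is generated in a single degree, these are the equations of the graph and of the image of the rational map given by its generators. We consider the truncation $I=J\cap\m^d$ of an ideal $J$ generated by a regular sequence of forms $f_1,\ldots,f_r$ of degrees $d_1\ge\ldots\ge d_r$, with $d\ge d_1$.

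Lin and Polini \cite{LP} studied $\R(I)$ through the exact sequence
\[
0\longrightarrow Q\longrightarrow \R(M)\longrightarrow \R(I)\longrightarrow 0,
\qquad M=\m^{d-d_1}\oplus\cdots\oplus\m^{d-d_r}.
\]
They showed that $\R(M)$ is defined by $2\times2$ minors. Their main theorem \cite[3.9 and 3.11]{LP} says that $Q$ is generated by explicit linear forms if $d\ge d_1+d_2$, and that $Q$ is an explicit fractional multiple of a symbolic power of a prime ideal if $r=2$ and $d<d_1+d_2$. For $\R(M)$ they use an analysis of $S$-pairs, a primeness argument and a dimension count. Sosa \cite{So} later treated a larger class of multi-Rees algebras by showing that a sorting procedure terminates. For $Q$, the first case is handled in \cite{LP} by an induction on primeness and height, and the second by the calculus of divisorial ideals of Kustin, Polini and Ulrich \cite{KPU}.

We replace both arguments for $Q$ by one observation. Grade $P=R[t_1,\ldots,t_r]$ by giving $x_s$ weight $1$ and $t_l$ weight $d_l-d$. Then $\R(M)=P_{\ge0}$, and the map $\R(M)\to\R(I)$ is the nonnegative part of the usual presentation $P\to\R(J)$. The kernel of the latter is generated by the Koszul relations, and therefore
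\[
Q=\sum_{i<j}\,(f_it_j-f_jt_i)\,P_{\ge d-d_i-d_j}.
\]
The module $P_{\ge c}$ is $\m^c\R(M)$ if $c\ge 0$, and it is a symbolic power divided by a power of $x_1$ if $c<0$. These are the two cases of the theorem (Theorem~\ref{main}). The formula also covers the range $r\ge3$, $d<d_1+d_2$, which is not treated in \cite{LP}. The equations of $\R(M)$ come from a single exchange of two variables (Theorem~\ref{RM}). The proof involves no $S$-pairs, heights, saturations or divisors, and it uses no result of \cite{LP} or \cite{KPU}.

The ideas behind this proof have precedents. The closest is the work of Madsen \cite[Sections 2 and 3]{Ma} on ideals in two variables. He views $\R(M)$ as the nonnegative part of a polynomial ring and, using saturation and unmixedness, writes a height one ideal of equations as a multiple of a module $P_{\ge c}$. His approach and that of \cite{LP} are both discussed in \cite{CCD}. Passing to graded components of a presentation or a resolution of $\R(J)$ is also the basic device in the theory of diagonal subalgebras of Simis, Trung and Valla \cite{STV} and of Conca, Herzog, Trung and Valla \cite{CHTV}, and $\F(I)$ is such a subalgebra. Our exchange argument is of the kind used for Veronese rings in \cite{ERT} and \cite[Chapter 14]{St}. The point of the present paper is that the presentation of $\R(J)$ yields the whole theorem of Lin and Polini directly, for all $n$ and $r$.

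After the main theorem has been proved, we use the method of \cite{CHTV} to revisit the Koszul statements of \cite[3.13]{LP}. We recover them for $\F(I)$, and for $\R(I)$ when $r=2$. For $\R(I)$ and $r\ge3$ the bound $d\ge d_1+d_2$ stated there is not sufficient: the exact condition is $d\ge d_1+\cdots+d_r-r+1$. All references to \cite{LP} are to the arXiv version.

\section{The blowup algebras of truncated free modules}

In this section $a_1,\ldots,a_r$ are arbitrary nonnegative integers and $M=\m^{a_1}\oplus\cdots\oplus\m^{a_r}$. We find the equations of $\R(M)=R[\m^{a_1}t_1,\ldots,\m^{a_r}t_r]$ and of $\F(M)=\R(M)/\m\R(M)$, and then compute the symbolic powers that occur in the main theorem.

\begin{Definition}\label{weight}
Grade $P=R[t_1,\ldots,t_r]$ by giving each $x_s$ \emph{weight} $1$ and each $t_l$ weight $-a_l$. For $c\in\mathbb Z$, let $P_c$ be the component of weight $c$, and let $P_{\ge c}=\bigoplus_{c'\ge c}P_{c'}$. The degree in $t_1,\ldots,t_r$ is called the \emph{$t$-degree}.
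\end{Definition}

For $c\ge0$, both $P_{\ge c}$ and $\m^c\R(M)$ are the direct sum of the modules $\m^{c+a_1\beta_1+\cdots+a_r\beta_r}\,t_1^{\beta_1}\cdots t_r^{\beta_r}$. Hence
\begin{equation}\label{basic}
\R(M)=P_{\ge0},\qquad \m^c\R(M)=P_{\ge c}\quad(c\ge0),\qquad \F(M)=P_{\ge0}/P_{\ge1}=P_0 .
\end{equation}

\begin{Definition}\label{matrices}
Let $T$ be the polynomial ring over $k$ in the variables $T_{l,u}$, where $1\le l\le r$ and $u\in R$ is a monomial of degree $a_l$. Let $S=T[x_1,\ldots,x_n]$. To treat all variables alike, put $a_0=1$, $t_0=1$ and $T_{0,x_s}=x_s$. The map
\[
\phi:S\longrightarrow\R(M),\qquad T_{l,u}\mapsto ut_l,
\]
is surjective and sends $T$ onto $\F(M)$.
\begin{enumerate}
\item The matrix $C$ has one column $(T_{l,x_1v},\ldots,T_{l,x_nv})^{\rm tr}$ for each pair $(l,v)$, where $0\le l\le r$ and $v$ is a monomial of degree $a_l-1$. Deleting the column with $l=0$ gives the matrix $B$.
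\item The ideals $L\subset\R(M)$ and $K\subset\F(M)$ are generated by the images of the first row of $C$ and of $B$, respectively.
\end{enumerate}
\end{Definition}

Up to the names of the variables, these are the matrices and ideals of \cite{LP}. The Koszul property always refers to the grading in which all variables of $S$ have degree one.

\begin{Theorem}[{\cite[2.4]{LP}}]\label{RM}
The $2\times2$ minors of $C$ and of $B$ are Gr\"obner bases of $\ker\phi$ and of $T\cap\ker\phi$, respectively. Thus
\[
\R(M)=S/I_2(C)\qquad\text{and}\qquad\F(M)=T/I_2(B),
\]
and both rings are Koszul normal domains.
\end{Theorem}

\begin{proof}
Each column of $C$ maps to a multiple of $(x_1,\ldots,x_n)^{\rm tr}$, so the minors lie in $\ker\phi$. List the variables $T_{l,u}$ by increasing $l$, and for fixed $l$ by decreasing lexicographic order of $u$. Use the degree reverse lexicographic order in which earlier variables are smaller. Thus, of two coprime monomials of the same degree, the smaller is the one containing the earliest variable.

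Let $V$ be the leading monomial of a nonzero element of $\ker\phi$. We must show that the leading monomial of some minor divides $V$. Since $\phi$ sends monomials to monomials, $\phi(U)=\phi(V)$ for some monomial $U<V$. After cancelling, we may assume that $U$ and $V$ are coprime. For each $l$ they have the same number of factors $T_{l,*}$, namely the exponent of $t_l$ in $\phi(V)$ if $l\ge1$, and the weight of $\phi(V)$ if $l=0$. So their earliest variables are $T_{l,u}$ and $T_{l,v}$ with the same $l$, and $u>_{\rm lex}v$ because $U<V$.

Let $x_s$ be the first variable whose exponents in $u$ and $v$ differ; its exponent is larger in $u$. As $\deg u=\deg v$, some $x_p$ with $p>s$ divides $v$. As $u$ divides $\phi(V)$, the monomial $V/T_{l,v}$ has a factor $T_{l',v'}$ with $x_s\mid v'$. Now
\[
T_{l,v}\,T_{l',v'}-T_{l,\,vx_s/x_p}\,T_{l',\,v'x_p/x_s}
\]
is, up to sign, the minor of $C$ on the rows $s,p$ and the columns $(l,v/x_p)$, $(l',v'/x_s)$. Its first term divides $V$, and it is the leading term because $T_{l,\,vx_s/x_p}$ is earlier than every variable of $V$. If $V\in T$, then $l,l'\ge1$ and we have a minor of $B$. This proves the first assertion.

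An algebra defined by a Gr\"obner basis of quadrics is Koszul (see \cite{CDR}). By \eqref{basic}, each ring is the semigroup ring of all lattice points in a rational polyhedral cone, so it is a normal domain \cite[Section 6.1]{BH}.
\end{proof}

\begin{Lemma}\label{symbolic}
Let $n\ge2$ and $\delta\ge1$. The ideals $L$ and $K$ are prime, and
\[
L^{(\delta)}=x_1^\delta P_{\ge-\delta},\qquad K^{(\delta)}=x_1^\delta P_{-\delta}.
\]
\end{Lemma}

\begin{proof}
Let $(A,\p)$ be $(\R(M),L)$ or $(\F(M),K)$. By \eqref{basic}, the right-hand side is $\q=A\cap x_1^\delta P$. A monomial of $A$ is a product of generators $ut_l$, and $x_1$ divides it in $P$ exactly when $x_1$ divides one of the factors. Hence $\p=A\cap x_1P$. So $\p$ is prime and $\q$ is a $\p$-primary ideal containing $\p^\delta$, which gives $\p^{(\delta)}\subset\q$.

If $A=\F(M)$ and $a_1=\cdots=a_r=0$, then $\q=0$ and we are done. Otherwise $A$ has a generator $z=x_2^{a_l}t_l$ with $a_l\ge1$ (for $\R(M)$ take $l=0$). Then $z\notin\p$ and $y=zx_1/x_2\in\p$. If $b\in P$ and $x_1^\delta b\in\q$, then $x_2^\delta b\in A$, and $z^\delta\cdot x_1^\delta b=y^\delta\cdot x_2^\delta b\in\p^\delta$. Thus $\q\subset\p^{(\delta)}$.
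\end{proof}

\section{The blowup algebras of truncated complete intersections}

We now prove the main theorem, and then turn to its consequences for the special fiber ring and the Koszul property.

\begin{Assumptions}\label{setting}
Let $J\subset R$ be generated by a regular sequence of forms $f_1,\ldots,f_r$ of degrees $d_1\ge\ldots\ge d_r\ge1$. Fix $d\ge d_1$, put $a_l=d-d_l$, and keep the notation of Section 2. Let
\[
I=J\cap\m^d=\m^{a_1}f_1+\cdots+\m^{a_r}f_r .
\]
If $r=1$, then $I\cong M$ and Theorem~\ref{RM} applies, so we assume $r\ge2$. In particular $n\ge 2$. The $R$-algebra map
\[
\pi:P\longrightarrow R[t],\qquad t_l\mapsto f_lt,
\]
sends $\R(M)$ onto $\R(I)$. Put $Q=\R(M)\cap\ker\pi$ and $\A=\phi^{-1}(Q)$, so that $\R(I)=S/\A$ and $Q=\A\R(M)$. Finally, let $g_{ij}=f_it_j-f_jt_i$. This element is homogeneous of weight $\delta_{ij}=d_i+d_j-d$.
\end{Assumptions}

The following polynomials are those of \cite[3.6]{LP}.

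\begin{Definition}\label{defh}
For a form $F\in\m^{a_l}$, choose an expression $F=\sum c_uu$, where $u$ runs over the monomials of degree $a_l$ and the $c_u$ are forms of degree $\deg F-a_l$. Put $T_l(F)=\sum c_uT_{l,u}$, so that $\phi(T_l(F))=Ft_l$.
\begin{enumerate}
\item If $d\ge d_1+d_2$, let $H$ be the set of linear forms $T_j(vf_i)-T_i(vf_j)\in T$, where $i<j$ and $v$ is a monomial of degree $-\delta_{ij}\ge0$. Their images under $\phi$ are the elements $vg_{ij}$.
\item If $r=2$ and $\delta=d_1+d_2-d\ge1$, let $h=T_2(f_1)-T_1(f_2)\in S$. Its image under $\phi$ is $g_{12}$.
\end{enumerate}
\end{Definition}

The next lemma is classical \cite{Mi}. We include a proof, since it follows quickly from Theorem~\ref{RM}.

\begin{Lemma}\label{lineartype}
The ideal $\ker\pi$ is generated by the $g_{ij}$.
\end{Lemma}

\begin{proof}
Let $R'=k[y_1,\ldots,y_r]$. Theorem~\ref{RM}, applied to the $R'$-module $(y_1,\ldots,y_r)$, says that the kernel of $R'[t_1,\ldots,t_r]\to R'[t]$, $t_l\mapsto y_lt$, is generated by the $y_it_j-y_jt_i$. The map $\pi$ is obtained from this one by the base change $R'\to R$, $y_l\mapsto f_l$. So it suffices to see that $R$ is free over $R'$. Set $\deg y_l=d_l$. By Nakayama's lemma, lifting a homogeneous basis of $R/J$ gives a graded surjection $R'\otimes_kR/J\to R$. It is bijective because the Hilbert series of $R/J$ is that of $R$ multiplied by $\prod_l(1-z^{d_l})$.
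\end{proof}

We bigrade $\R(M)$ by weight and $t$-degree. This is the bigrading with $\deg x_s=(1,0)$ and $\deg T_{l,u}=(0,1)$ for $l\ge1$.

\begin{Theorem}\label{main}
In the setting of \ref{setting} and \ref{defh},
\begin{equation}\label{formula}
\A\R(M)=\sum_{i<j}g_{ij}\,P_{\ge-\delta_{ij}} .
\end{equation}
In particular:
\begin{enumerate}
\item If $d\ge d_1+d_2$, then $\R(I)=S/(I_2(C),H)$.
\item If $r=2$ and $\delta=d_1+d_2-d\ge1$, then $x_1^\delta\A\R(M)=hL^{(\delta)}$, and $\A\R(M)\cong L^{(\delta)}(0,-1)$ as bigraded $\R(M)$-modules.
\end{enumerate}
\end{Theorem}

\begin{proof}
By \eqref{basic} and Lemma~\ref{lineartype}, $Q$ is the part of nonnegative weight of $\sum g_{ij}P$. As $g_{ij}$ is homogeneous of weight $\delta_{ij}$, this is \eqref{formula}.

In case (1), every $-\delta_{ij}$ is nonnegative. So \eqref{basic} gives $Q=\sum g_{ij}\m^{-\delta_{ij}}\R(M)$, the ideal generated by $\phi(H)$. Now use Theorem~\ref{RM}.

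In case (2), Lemma~\ref{symbolic} gives $x_1^\delta Q=g_{12}\,x_1^\delta P_{\ge-\delta}=hL^{(\delta)}$. The isomorphism $L^{(\delta)}(0,-1)\to Q$ is multiplication by $g_{12}/x_1^\delta$, which has bidegree $(0,1)$.
\end{proof}

Part (1) is \cite[3.9]{LP}. For $r=2$, parts (1) and (2) together are \cite[3.11]{LP}, where powers with exponent $\delta\le0$ are read as trivial. Next we recover \cite[3.12]{LP}.

\begin{Corollary}\label{fiber}
The kernel of $\F(M)\to\F(I)$ is $\sum_{i<j}g_{ij}P_{-\delta_{ij}}$. If $d\ge d_1+d_2$, then $\F(I)=T/(I_2(B),H)$. If $r=2$ and $\delta=d_1+d_2-d\ge1$, then the kernel is isomorphic to $K^{(\delta)}(-1)$.
\end{Corollary}

\begin{proof}
Since $\F(I)=P_{\ge0}/(Q+P_{\ge1})$, the kernel is the weight zero part of \eqref{formula}. The second assertion is Theorem~\ref{main}(1) modulo $\m$, and the third follows from Lemma~\ref{symbolic}.
\end{proof}

\begin{Remark}\label{generators}
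Formula \eqref{formula} gives explicit equations for all $r$ and $d$. For $\delta\in\mathbb Z$, the $\R(M)$-module $P_{\ge-\delta}$ is generated by the finite set $G_\delta$ of monomials $v\,t_1^{\beta_1}\cdots t_r^{\beta_r}$, $v\in R$, such that
\[
\deg v=\max\Big\{0,\ \sum_l a_l\beta_l-\delta\Big\}\qquad\text{and}\qquad \deg v<a_l\ \text{ whenever }\beta_l>0
\]
(for $n=2$ compare \cite[Section 3]{Ma}). Indeed, a monomial of $P_{\ge-\delta}$ that violates the first condition can be divided by some $x_s$ without leaving $P_{\ge-\delta}$, and one that violates the second can be divided by some $ut_l$ of weight zero. So $\A$ is generated by $I_2(C)$ and one preimage of each $\mu g_{ij}$ with $\mu\in G_{\delta_{ij}}$.
\end{Remark}

This completes the description of the equations. The rest of the paper concerns the Koszul property of $\R(I)$ and $\F(I)$, and nothing above depends on it. We follow the strategy of \cite[Section 6]{CHTV}, where diagonals of $\R(J)$ are treated for $d_1=\cdots=d_r$; see also \cite{CC,Ku}.

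For a graded module $N$ over a standard graded $k$-algebra $A$, let $b_p(N)=\sup\{j\mid\Tor_p^A(N,k)_j\ne0\}$ and $\reg_AN=\sup_p\,(b_p(N)-p)$. If $\cdots\to N_1\to N_0\to N\to0$ is exact, the long exact sequences of $\Tor$ give
\begin{equation}\label{tor}
b_p(N)\le\max_{0\le i\le p}b_{p-i}(N_i),\qquad\text{hence}\qquad \reg_AN\le\sup_i\,(\reg_AN_i-i).
\end{equation}
We use two published results.
\begin{enumerate}
\item[(i)] If $A$ is Koszul and $A'$ is a graded quotient ring with $\reg_AA'\le1$, then $A'$ is Koszul \cite[Lemma 2.1(3)]{CC}.
\item[(ii)] If an ideal of $R$ is generated in one degree and its Rees algebra is Koszul, then the ideal has a linear resolution \cite[Corollary 3.6]{Bl}.
\end{enumerate}
Below, $\F(M)$-modules are graded by $t$-degree, and $\R(M)$-modules by weight plus $t$-degree.

\begin{Lemma}\label{regularity}
Let $a$ be a positive integer with $a\le a_l$ whenever $1\le l\le r$ and $a_l>0$. For every $c\in\mathbb Z$,
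\[
\reg_{\F(M)}P_c\le e(c):=\max\{0,\lceil-c/a\rceil\}\qquad\text{and}\qquad \reg_{\R(M)}P_{\ge c}\le\max\{0,c\}.
\]
\end{Lemma}

\begin{proof}
The argument applies to any $M$ as in Section 2. We show $b_p(P_c)\le p+e(c)$ by induction on $p$. For fixed $p$ we treat $c=0,1,2,\ldots$ and then $c=-1,-2,\ldots$. The case $c=0$ is trivial.

Let $c>0$. As $P/\m P$ vanishes in weight $c$, the weight $c$ part of the Koszul complex of $x_1,\ldots,x_n$ on $P$ is exact. It resolves $P_c$ by modules $N_i$ that are sums of copies of $P_{c-i-1}$. Since $e(c-i-1)\le i$, induction gives $b_{p-i}(N_i)\le p$, and \eqref{tor} applies.

Let $c<0$. In the same way, the Koszul complex of those $t_1,\ldots,t_r$ that have negative weight is exact in weight $c$. Now $N_i$ is a sum of modules $P_{c'}(-i-1)$ with $c'\ge c+a$. Since $e(c')\le e(c)-1$, induction gives $b_{p-i}(N_i)\le p+e(c)$, and \eqref{tor} applies again.

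For the second bound we use $\R(M)\cong\F(M\oplus\m)$, as in \cite{LP}. Let $P'=P[t_{r+1}]$ with $t_{r+1}$ of weight $-1$. Setting $t_{r+1}=1$ identifies $P'_0$ with $\R(M)$ and $P'_c(-c)$ with $P_{\ge c}$. The first bound with $a=1$ gives $\reg P_{\ge c}\le c+\max\{0,-c\}$.
\end{proof}

\begin{Corollary}\label{koszul}
In the setting of \ref{setting}, put $\rho=d_1+\cdots+d_r-r+1$.
\begin{itemize}
\item[(a)] $\R(I)$ is Koszul if and only if $d\ge\rho$.
\item[(b)] $\F(I)$ is Koszul if $d\ge\rho$ or $d\ge d_1+d_2$.
\end{itemize}
\end{Corollary}

\begin{proof}
By Lemma~\ref{lineartype}, $\ker\pi$ is the ideal of maximal minors of the matrix with rows $(f_1,\ldots,f_r)$ and $(t_1,\ldots,t_r)$. It has grade $r-1$ because $\dim\R(J)=n+1$. So the Eagon--Northcott complex $E_\bullet$ resolves $\R(J)$ over $P$ \cite[A2.10]{Ei}. Its parts of weight $\ge0$ and of weight $0$ are exact complexes resolving $\R(I)$ and $\F(I)$, respectively.

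We have $E_0=P$. For $i\ge1$, a basis element of $E_i$ has $t$-degree $q$ with $1\le q\le i$ and weight $w=D-qd$, where $D$ is a sum of $i+1$ of the numbers $d_1,\ldots,d_r$. It contributes the summands $P_{\ge-w}(-w-q)$ and $P_{-w}(-q)$ to the two complexes. By Lemma~\ref{regularity}, their regularities are at most
\[
q+\max\{0,w\}\qquad\text{and}\qquad q+\max\{0,\lceil w/a\rceil\}.
\]
By \eqref{tor}, Theorem~\ref{RM} and (i), $\R(I)$ is Koszul if the first number is always at most $i+1$, and $\F(I)$ is Koszul if the second is.

If $d\ge\rho$, then $D-(i+1)\le\sum_l(d_l-1)\le d-1$. Hence $q+w=D-q(d-1)\le i+1$, and both conditions hold with $a=1$. If $d\ge d_1+d_2$, take $a=a_1\ge d_2$. Then $D\le d_1+ia=d+(i-1)a$, so $w\le(i-1)a-(q-1)d\le(i-q)a$, and the second number is at most $i$.

Conversely, if $\R(I)$ is Koszul, then $\reg_RI=d$ by (ii). The module $J/I$ has finite length and vanishes in degrees $\ge d$, so $\reg_RJ\le d$. The Koszul complex of $f_1,\ldots,f_r$ shows that $\reg_RJ=\rho$.
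\end{proof}

For $r=2$ we have $\rho=d_1+d_2-1$. So Corollary~\ref{koszul} contains all of \cite[3.13]{LP} except the assertion that $\R(I)$ is Koszul for $r\ge3$ and $d\ge d_1+d_2$, which does not hold in general.

\begin{Example}
Let $n=3$, $J=(x_1^3,x_2^3,x_3^3)$ and $d=6=d_1+d_2$. Then $x_1^2x_2^2x_3^2$ is a nonzero socle element of $R/I$ of degree $6$, so $\reg_RI\ge7$. By (ii), $\R(I)$ is not Koszul, although its equations are those of Theorem~\ref{main}(1).
\end{Example}

\end{document}
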